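\documentclass[nointlimits,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Compactness of higher-order Sobolev embeddings]
{A short proof of the compactness theorem for higher-order Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46E35, 46E30}
\keywords{Compact embedding, Sobolev space, rearrangement-invariant space,
isoperimetric function, coarea formula, Ehrling inequality.}

\begin{abstract}
Slav\'{\i}kov\'a proved that the Sobolev space $V^mX(\Omega,\nu)$ embeds
compactly into $Y(\Omega,\nu)$ whenever a one-dimensional operator, built from
a lower bound for the isoperimetric function of $(\Omega,\nu)$, is compact from
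$X$ into $Y$. She also characterized the compactness of this operator. We give
a short proof of her theorem from the coarea formula and the Rellich theorem on
balls. One argument covers all orders $m$ and all rearrangement-invariant
spaces $X$ and $Y$, including $L^1$ and $L^\infty$. It does not use optimal
spaces, almost-compact embeddings, or the corresponding theorem on continuous
embeddings.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The compactness of a Sobolev embedding depends on the underlying domain as much
as on the norms involved. On a bounded Lipschitz domain, the Rellich--Kondrachov
theorem settles the question for Lebesgue spaces. A cusp can shrink the range of
admissible targets, and in the Gauss space the gain in integrability is only
logarithmic. It has been known since the work of Maz'ya~\cite{M1960,M} that the
isoperimetric function allows one to treat such different geometries together,
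at least for embeddings of the first order.

Cianchi, Pick and Slav\'{\i}kov\'a~\cite{CPS} extended this approach to
continuous embeddings of any order, with arbitrary rearrangement-invariant
norms. Compactness for such norms had been studied in the classical Euclidean
setting by Curbera and Ricker~\cite{CR} and by Kerman and Pick~\cite{KP}, among
others. The theorem for general isoperimetric functions is due to
Slav\'{\i}kov\'a~\cite{Sl}. Our aim is to give it a short and direct proof.

\medskip

Let $\Omega\subseteq\mathbb R^n$ be a domain carrying a probability measure
$\nu$, and let $I$ be a nondecreasing lower bound for its isoperimetric function
(see Section~\ref{S:sobolev}). Put
$$
H_If(t)=\int_t^1\frac{|f(s)|}{I(s)}\,ds,\qquad t\in(0,1),
$$
and let $H^m_I$ be the $m$-th iterate of $H_I$. For rearrangement-invariant
spaces $X$ and $Y$, set
\begin{equation}\label{E:eta}
\eta(a)=\sup_{\|f\|_{X(0,1)}\le1}\|H^m_I(\chi_{(0,a)}f)\|_{Y(0,1)},
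\qquad a\in(0,1).
\end{equation}
The main theorem of~\cite{Sl} states that $H^m_I$ is compact from $X(0,1)$ into
$Y(0,1)$ exactly when $\eta(a)\to0$ as $a\to0_+$, and that $V^mX(\Omega,\nu)$
then embeds compactly into $Y(\Omega,\nu)$.

The proof in~\cite{Sl} starts from the embedding theorem of~\cite{CPS}. It
translates the compactness of $H^m_I$ into almost-compact embeddings involving
an optimal range space and an optimal domain space. Since no space embeds
almost compactly into $L^\infty$, that target requires two further arguments,
one for $m=1$ and one for $m>1$. Optimal spaces and almost-compact embeddings
have remained the standard tools in later work; see, e.g.,~\cite{CM,LMP}.

We use instead a single inequality of Ehrling type,
\begin{equation}\label{E:key}
\|u\|_{Y(\Omega,\nu)}\le C\eta(a)\,\||\nabla^mu|\|_{X(\Omega,\nu)}
+C_a\sum_{j=0}^{m-1}|\nabla^ju|^*(a),
\end{equation}
where the star denotes the nonincreasing rearrangement and $C$ does not depend
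on $a$. By the Rellich theorem on balls, a bounded sequence in
$V^mX(\Omega,\nu)$ has a subsequence whose derivatives of order less than $m$
converge in measure. For differences of its terms, the sum in~\eqref{E:key}
tends to zero. If $\eta(a)\to0$, the subsequence is therefore Cauchy in
$Y(\Omega,\nu)$, whatever $Y$ is. The compactness of $H^m_I$ is a special case,
because $H^m_I$ is $m$-fold integration on a suitable weighted interval.

To prove~\eqref{E:key} we test $u^*$ against a nonincreasing weight and apply
the coarea formula $m$ times, each time only to level sets of measure at most
$a$. Each application calls for a new nonincreasing weight. The main point,
Lemma~\ref{T:weights}, is that these weights can be written down explicitly,
with a pointwise inequality linking each to the next. No intermediate function
spaces are then needed.

Several of the ideas are borrowed. Testing compactness on sets of small measure
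goes back to Maz'ya~\cite{M}, and truncation combined with convergence in
measure is how~\cite{Sl} treats the case $m=1$, $Y=L^\infty$. Iteration of
first-order inequalities is the method of~\cite{CPS}, and our weights are
localized versions of functions introduced there (see Remark~\ref{R:credit}).
Mart\'{\i}n and Milman~\cite[Section~12]{MM} iterate pointwise rearrangement
inequalities. Their bounds involve the maximal function of $|\nabla^mu|^*$,
whose norm is not controlled when $X=L^1$.

\medskip

Sections~\ref{S:ri} and~\ref{S:sobolev} fix the setting and state the textbook
facts that we use. The weights are constructed in Section~\ref{S:operators}.
In Section~\ref{S:main} we prove~\eqref{E:key} and the theorem, and we deduce
its companion from~\cite{Sl}, in which a Hardy operator replaces $H^m_I$.

\section{Rearrangement-invariant spaces}\label{S:ri}

We follow~\cite[Chapters 1 and 2]{BS}. The \emph{nonincreasing rearrangement} of
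a measurable function $u$ on a nonatomic probability space $(\Omega,\nu)$ is
$$
u^*(t)=\inf\{\lambda\ge0:\nu(\{|u|>\lambda\})\le t\},\qquad t\in(0,1).
$$
It satisfies $\nu(\{|u|>u^*(t)\})\le t$ and the \emph{Hardy--Littlewood
inequality} $\int_\Omega|uv|\,d\nu\le\int_0^1u^*v^*$.

A \emph{rearrangement-invariant norm} $\|\cdot\|_{X(0,1)}$ is a Banach function
norm in the sense of~\cite{BS} (so it has the Fatou property) whose value at
$f$ depends only on $f^*$. It determines the Banach space $X(\Omega,\nu)$ with
the norm $\|u^*\|_{X(0,1)}$, and
$L^\infty\hookrightarrow X\hookrightarrow L^1$. We write $\|\cdot\|_X$ when the
measure space is clear. The \emph{associate norm}
$\|g\|_{X'}=\sup_{\|f\|_X\le1}\int_0^1|fg|$ is again rearrangement-invariant,
and by~\cite[Chapter~2, Proposition~4.2]{BS},
\begin{equation}\label{E:duality}
\|u\|_X=\sup\Big\{\int_0^1u^*g:\ g\ge0\text{ nonincreasing},\
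\|g\|_{X'}\le1\Big\}.
\end{equation}
Finally, for $\theta\in(0,1]$ we have
\begin{equation}\label{E:dilation}
\int_0^1f^*(\theta t)g^*(t)\,dt\le\frac1\theta\int_0^1f^*g^*,
\qquad
\|f^*(\theta\,\cdot)\|_X\le\frac1\theta\|f\|_X.
\end{equation}
The first inequality follows from $g^*(t)\le g^*(\theta t)$, and it implies the
second by~\eqref{E:duality}.

\section{Sobolev spaces}\label{S:sobolev}

The setting is that of~\cite{Sl}. Let $\Omega$ be a domain in $\mathbb R^n$,
$n\ge1$, and let $d\nu=\omega\,dx$ be a probability measure on $\Omega$ with a
Borel density $\omega$. Almost every point of $\Omega$ is assumed to be the
centre of an open ball $B\subseteq\Omega$ with
$\operatorname{ess\,inf}_B\omega>0$. The \emph{perimeter} of a measurable set
$E\subseteq\Omega$ is
$$
P_\nu(E)=\int_{\Omega\cap\partial^ME}\omega\,d\mathcal H^{n-1},
$$
where $\partial^ME$ consists of the points at which $E$ has neither density $0$
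nor density $1$. For $t\in(0,\frac12]$, the \emph{isoperimetric function} is
$$
I_{\Omega,\nu}(t)=\inf\{P_\nu(E):t\le\nu(E)\le\tfrac12\}.
$$

\begin{definition}[\cite{Sl}]
Given $I:(0,1]\to(0,\infty)$, the triplet $(\Omega,\nu,I)$ is called
\emph{compatible} if
\begin{itemize}
\item[(C1)] $I$ is nondecreasing;
\item[(C2)] $t/I(t)$ is bounded on $(0,1]$;
\item[(C3)] $I_{\Omega,\nu}(t)\ge cI(ct)$ on $(0,\frac12]$ for some $c\in(0,2)$.
\end{itemize}
\end{definition}

By (C1), condition (C3) persists when $c$ is decreased, so we always take
$c<1$.

For $m\in\mathbb N$, the space $V^mX(\Omega,\nu)$ consists of the $m$-times
weakly differentiable functions $u$ with $|\nabla^mu|\in X(\Omega,\nu)$. Its
norm is
\begin{equation}\label{E:norm}
\|u\|_{V^mX}=\sum_{j=0}^{m-1}\||\nabla^ju|\|_{L^1(\Omega,\nu)}
+\||\nabla^mu|\|_{X(\Omega,\nu)}
\end{equation}
(see Remark~\ref{R:finite} for its finiteness). Here $|\nabla^ju|$ is the
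Euclidean length of the array of all $n^j$ derivatives of order $j$. For $j<m$,
the chain rule shows that $|\nabla^ju|$ is weakly differentiable and
\begin{equation}\label{E:chain}
\big|\nabla|\nabla^ju|\big|\le|\nabla^{j+1}u|\quad\text{a.e.}
\end{equation}

We use the \emph{coarea formula} in the following form. If $v\ge0$ is weakly
differentiable, $|\nabla v|\in L^1(\Omega,\nu)$, and $\varphi\ge0$ is a Borel
function, then
\begin{equation}\label{E:coarea}
\int_\Omega\varphi(v)|\nabla v|\,d\nu
=\int_0^\infty\varphi(\lambda)P_\nu(\{v\ge\lambda\})\,d\lambda.
\end{equation}
For $\varphi=1$ see~\cite[Theorems 3.40, 3.59 and 3.61]{AFP}. Applying that case
to truncations of $v$ gives~\eqref{E:coarea} for characteristic functions of
intervals, and hence for all $\varphi$.

An operator, linear or not, is called \emph{compact} if it maps bounded sets to
relatively compact sets. Compact operators and compact embeddings are indicated
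by $\rightarrow\rightarrow$ and $\hookrightarrow\hookrightarrow$.

\section{One-dimensional operators}\label{S:operators}

In this section $I:(0,1]\to(0,\infty)$ is nondecreasing, $m\in\mathbb N$, and
$\eta$ is defined by~\eqref{E:eta} for two rearrangement-invariant norms. Put
$$
R_Ig(t)=\frac1{I(t)}\int_0^t|g(s)|\,ds,\qquad
d(r,s)=\int_r^s\frac{d\sigma}{I(\sigma)},\qquad
\rho(t)=\frac t{I(t)}.
$$
By Fubini's theorem and induction, the iterates of $H_I$ and $R_I$ are
\begin{equation}\label{E:kernels}
\begin{aligned}
H^j_If(r)&=\int_r^1\frac{d(r,s)^{j-1}}{(j-1)!}\,\frac{|f(s)|}{I(s)}\,ds,\\
R^j_Ig(s)&=\frac1{I(s)}\int_0^s\frac{d(r,s)^{j-1}}{(j-1)!}\,|g(r)|\,dr
\end{aligned}
\end{equation}
for $j\in\mathbb N$. In particular,
$\int_0^1|f|\,R^j_Ig=\int_0^1|g|\,H^j_If$.

The operator $R_I$ does not preserve monotonicity. The following lemma shows
that restoring monotonicity after each application costs only a constant.

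\begin{lemma}\label{T:weights}
Let $a\in(0,1)$, and let $g_0\ge0$ be nonincreasing on $(0,1)$ with
$\|g_0\|_{Y'}\le1$. For $j\in\mathbb N$ define a nonincreasing function
$g_j:(0,1)\to[0,\infty]$ by
$$
g_j(t)=\sup_{t\le s\le a}R^j_Ig_0(s)\quad\text{if }t\le a,
\qquad g_j(t)=0\quad\text{if }t>a.
$$
Then
\begin{equation}\label{E:last}
\|g_m\|_{X'}\le3\cdot2^m\eta(a)
\end{equation}
and
\begin{equation}\label{E:link}
R_Ig_j\le2^{j+2}g_{j+1}\quad\text{on }(0,a],\qquad j=0,1,2,\dots
\end{equation}
\end{lemma}

\begin{remark}\label{R:credit}
For $a=1$, the functions $g_j$, the doubling property used below and a stronger
form of~\eqref{E:majorant} are found in~\cite[Section~9]{CPS}; see
also~\cite{Pe} and, for $a<1$, \cite[Remark~5.2]{Sl}.
Inequality~\eqref{E:lower} occurs with another constant in the proof
of~\cite[Lemma~7.11]{Sl}. We prove what we need of these facts. The additional
ingredient is the pointwise inequality~\eqref{E:link}.
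\end{remark}

\begin{proof}[Proof of Lemma~\ref{T:weights}]
Write $F_0=g_0$ and $F_j=R^j_Ig_0$. The identity
$$
\frac{F_{j+1}(t)}{t^{j+1}}
=\frac1{I(t)}\int_0^1\frac{F_j(t\sigma)}{(t\sigma)^j}\,\sigma^j\,d\sigma
$$
shows by induction that $F_j(t)/t^j$ is nonincreasing. It then also gives
$\rho F_j\le(j+1)F_{j+1}$, whence
\begin{equation}\label{E:lower}
\rho^jF_1\le(j+1)!\,F_{j+1}.
\end{equation}

Let $0<r\le s\le b\le a$. We have $F_j\ge2^{-j}F_j(s)$ on $(s/2,s)$, a
subinterval of $(0,b)$ of length greater than $r/3$. Thus
$F_j(s)\le2^j(\chi_{(0,b)}F_j)^*(r/3)$. By~\eqref{E:dilation}, every
rearrangement-invariant norm $\|\cdot\|_Z$ therefore satisfies
\begin{equation}\label{E:majorant}
\Big\|\chi_{(0,b)}(r)\sup_{r\le s\le b}F_j(s)\Big\|_Z
\le3\cdot2^j\|\chi_{(0,b)}F_j\|_Z.
\end{equation}
The choice $Z=X'$, $b=a$, $j=m$ proves~\eqref{E:last}, because
$$
\|\chi_{(0,a)}F_m\|_{X'}
=\sup_{\|f\|_X\le1}\int_0^1g_0\,H^m_I(\chi_{(0,a)}f)\le\eta(a).
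$$

For $j=0$, inequality~\eqref{E:link} holds by the definition of $g_1$. Let
$j\ge1$ and $t\in(0,a]$. For $r<t$ we have
$g_j(r)\le\sup_{r\le s\le t}F_j(s)+g_j(t)$. Integrating over $(0,t)$ and
using~\eqref{E:majorant} with $Z=L^1$ and $b=t$, we get
\begin{equation}\label{E:split}
R_Ig_j(t)\le3\cdot2^jF_{j+1}(t)+\rho(t)g_j(t).
\end{equation}
To estimate the last term, let $s\in[t,a]$. Young's inequality
$$
j\rho(t)\,d(r,s)^{j-1}\le(j-1)\,d(r,s)^j+\rho(t)^j
$$
and~\eqref{E:kernels} give
$$
\rho(t)F_j(s)\le(j-1)F_{j+1}(s)+\frac1{j!}\,\rho(t)^jF_1(s).
$$
Choose $x\in\{t,s\}$ with $\rho(x)=\max\{\rho(t),\rho(s)\}$. The quotient
$F_1(s)/\rho(s)=\frac1s\int_0^sg_0$ is nonincreasing in $s$, and $x\le s$. Hence,
by~\eqref{E:lower},
$$
\rho(t)^jF_1(s)\le\rho(x)^jF_1(x)\le(j+1)!\,F_{j+1}(x).
$$
Both $F_{j+1}(s)$ and $F_{j+1}(x)$ are at most $g_{j+1}(t)$. Taking the supremum
over $s$, we obtain $\rho(t)g_j(t)\le2j\,g_{j+1}(t)$. Since $2j\le2^j$, this
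and~\eqref{E:split} yield~\eqref{E:link}.
\end{proof}

\section{Main results}\label{S:main}

Throughout this section $m\in\mathbb N$, the norms $\|\cdot\|_{X(0,1)}$ and
$\|\cdot\|_{Y(0,1)}$ are arbitrary rearrangement-invariant norms, and $\eta$ is
given by~\eqref{E:eta}.

\begin{theorem}\label{T:main}
If $I:(0,1]\to(0,\infty)$ satisfies \textup{(C1)} and \textup{(C2)}, then the
following statements are equivalent:
\begin{itemize}
\item[(i)] $H^m_I:X(0,1)\rightarrow\rightarrow Y(0,1)$;
\item[(ii)] $\lim_{a\to0_+}\eta(a)=0$;
\item[(iii)] $V^mX(\Omega,\nu)\hookrightarrow\hookrightarrow Y(\Omega,\nu)$ for
every $(\Omega,\nu)$, in any dimension, such that $(\Omega,\nu,I)$ is
compatible.
\end{itemize}
\end{theorem}

The assertions (i)~$\Leftrightarrow$~(ii)~$\Rightarrow$~(iii) make
up~\cite[Theorem~5.1]{Sl}. We add (iii)~$\Rightarrow$~(i) because it is our way
from (ii) to (i).

Theorem~\ref{T:main} also yields~\cite[Theorem~5.3]{Sl}, which we state next.
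Put
$$
w(s)=\frac{s^{m-1}}{I(s)^m},\qquad K^m_If(t)=\int_t^1|f(s)|w(s)\,ds,
$$
and define $\kappa(a)$ as in~\eqref{E:eta}, with $K^m_I$ in place of $H^m_I$.

\begin{theorem}\label{T:K}
Let $(\Omega,\nu,I)$ be compatible, and suppose that
$\int_0^sdr/I(r)\le Ds/I(s)$ on $(0,1)$ for some constant $D$.
\begin{itemize}
\item[(a)] If $w(s)\not\to0$ as $s\to0_+$, then
$K^m_I:X(0,1)\rightarrow\rightarrow Y(0,1)$ is equivalent to
$\lim_{a\to0_+}\kappa(a)=0$, and it implies
$V^mX(\Omega,\nu)\hookrightarrow\hookrightarrow Y(\Omega,\nu)$.
\item[(b)] If $w(s)\to0$ as $s\to0_+$, then
$V^mX(\Omega,\nu)\hookrightarrow\hookrightarrow Y(\Omega,\nu)$ for all $X$ and
$Y$.
\end{itemize}
\end{theorem}

The proofs begin with a weighted first-order inequality, obtained by the
classical coarea argument of Maz'ya.

\begin{lemma}\label{T:first}
Let $(\Omega,\nu,I)$ be compatible and $a\in(0,\frac12]$. Let
$g,h:(0,1)\to[0,\infty)$ be nonincreasing, with $R_Ig\le h$ on $(0,a]$. If
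$v\ge0$ is weakly differentiable and $|\nabla v|\in L^1(\Omega,\nu)$, then
$$
\int_0^1v^*g\le v^*(a)\int_0^1g+c^{-3}\int_0^1|\nabla v|^*h.
$$
\end{lemma}

\begin{proof}
Put $\mu(\lambda)=\nu(\{v\ge\lambda\})$, $G(t)=\int_0^tg$ and $h(0)=0$. By
Fubini's theorem,
$$
\int_0^1v^*g=\int_0^\infty G(\mu(\lambda))\,d\lambda
\le v^*(a)G(1)+\int_{v^*(a)}^\infty G(\mu(\lambda))\,d\lambda.
$$
For $\lambda>v^*(a)$ we have $\mu=\mu(\lambda)\le a$. If $\mu>0$, the concavity
of $G$, the hypothesis on $h$ and (C3) give, in turn,
$$
G(\mu)\le c^{-1}G(c\mu)\le c^{-1}h(c\mu)I(c\mu)
\le c^{-2}h(c\mu)P_\nu(\{v\ge\lambda\}).
$$
Levels with $\mu=0$ contribute nothing. Hence, by~\eqref{E:coarea},
$$
\int_{v^*(a)}^\infty G(\mu(\lambda))\,d\lambda
\le c^{-2}\int_\Omega h(c\mu(v))\,|\nabla v|\,d\nu.
$$
The set $\{\mu(v)<t\}$ is the union of the nested sets $\{v\ge\lambda\}$ with
$\mu(\lambda)<t$, so its measure is at most $t$. Outside it,
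$h(c\mu(v))\le h(ct)$. Thus $\big(h(c\mu(v))\big)^*(t)\le h(ct)$. The
Hardy--Littlewood inequality and~\eqref{E:dilation} now bound the last integral
by $c^{-1}\int_0^1|\nabla v|^*h$.
\end{proof}

\begin{proposition}\label{T:key}
Let $(\Omega,\nu,I)$ be compatible, and let $a\in(0,\frac12]$ be such that
$\eta(a)<\infty$. Then~\eqref{E:key} holds for all $u\in V^mX(\Omega,\nu)$, with
$C$ depending only on $m$ and $c$, and with $C_a$ independent of $u$.
\end{proposition}

\begin{proof}
Let $g_0,\dots,g_m$ be as in Lemma~\ref{T:weights}. We have
$\int_0^1g_0\le\|1\|_Y$, and $\int_0^1g_m\le3\cdot2^m\eta(a)\|1\|_X$
by~\eqref{E:last}. For $1\le j<m$, inequality~\eqref{E:link} at the point $a$
gives
$$
\int_0^1g_j\le2^{j+2}I(a)g_{j+1}(a)\le2^{j+2}\frac{I(a)}a\int_0^1g_{j+1}.
$$
So all these integrals are bounded by a number $M_a$ independent of $g_0$. In
particular, $g_0,\dots,g_m$ are finite.

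For $0\le j<m$ apply Lemma~\ref{T:first} with $v=|\nabla^ju|$, $g=g_j$ and
$h=2^{j+2}g_{j+1}$, as~\eqref{E:link} permits. In view of~\eqref{E:chain},
$$
\int_0^1|\nabla^ju|^*g_j
\le M_a|\nabla^ju|^*(a)+2^{j+2}c^{-3}\int_0^1|\nabla^{j+1}u|^*g_{j+1}.
$$
Moreover, by~\eqref{E:last},
$$
\int_0^1|\nabla^mu|^*g_m\le3\cdot2^m\eta(a)\,\||\nabla^mu|\|_X.
$$
Together these inequalities bound $\int_0^1u^*g_0$ by the right-hand side
of~\eqref{E:key}. Take the supremum over $g_0$ and use~\eqref{E:duality}.
\end{proof}

\begin{remark}\label{R:finite}
Lemma~\ref{T:first} with $g=1$ and $h=\sup\rho$ shows that
$|\nabla v|\in L^1(\Omega,\nu)$ implies $v\in L^1(\Omega,\nu)$. Applied to
$v=|\nabla^ju|$ for $j=m-1,\dots,0$, this shows that~\eqref{E:norm} is finite.
Further, since $v^*(a)\le\|v\|_{L^1}/a$, Proposition~\ref{T:key} gives
$V^mX(\Omega,\nu)\hookrightarrow Y(\Omega,\nu)$ as soon as $\eta(a)<\infty$ for
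one $a\le\frac12$. This recovers the embedding in~\cite[Theorem~5.1]{CPS}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(i) $\Rightarrow$ (ii). We argue as in~\cite[Lemma~4.10]{Sl}. The function
$\eta$ is nondecreasing. If (ii) fails, there are thus $\varepsilon>0$ and
functions $f_k$ vanishing outside $(0,1/k)$ with $\|f_k\|_X\le1$ and
$\|H^m_If_k\|_Y>\varepsilon$. Since $H^m_If_k$ also vanishes outside $(0,1/k)$,
a subsequence could converge in $Y$ only to $0$. This contradicts (i).

\smallskip
(ii) $\Rightarrow$ (iii). The embedding is continuous by Remark~\ref{R:finite}.
Let $\|u_k\|_{V^mX}\le1$. As in~\cite[Lemma~5.5]{Sl}, cover almost all of
$\Omega$ by countably many balls $B\subseteq\Omega$ with
$\operatorname{ess\,inf}_B\omega>0$. For $j<m$ the sequence $(\nabla^ju_k)$ is
bounded in each $W^{1,1}(B)$, and hence relatively compact in $L^1(B)$ by the
Rellich theorem. After passing to a diagonal subsequence, we may assume that
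$\nabla^ju_k$ converges a.e.\ to a finite limit, and so in $\nu$-measure, for
every $j<m$. Then $|\nabla^j(u_k-u_\ell)|^*(a)\to0$ as $k,\ell\to\infty$, for
each fixed $a$. By Proposition~\ref{T:key},
$$
\limsup_{k,\ell\to\infty}\|u_k-u_\ell\|_Y\le2C\eta(a)
$$
for all small $a$. Letting $a\to0_+$, we see that $(u_k)$ is a Cauchy sequence
in $Y(\Omega,\nu)$.

\smallskip
(iii) $\Rightarrow$ (i). We use the usual one-dimensional measure associated
with a profile (compare~\cite{BH} and the test functions
in~\cite[Section~6]{Sl}). The map $t\mapsto d(t,1)$ is a decreasing, locally
bi-Lipschitz bijection of $(0,1)$ onto an interval $\Omega=(0,L)$, where
$L\le\infty$. Let $\tau$ be its inverse and put $d\nu=I(\tau(x))\,dx$. This
density is monotone and positive. The substitution $s=\tau(y)$ shows that $\tau$
carries $\nu$ to the Lebesgue measure on $(0,1)$, and that
\begin{equation}\label{E:model}
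H_If(\tau(x))=\int_0^x|f(\tau(y))|\,dy,\qquad x\in\Omega.
\end{equation}

To check (C3), let $0<t\le\nu(E)\le\frac12$. The interval $J=\{\tau>t/2\}$ has
measure $1-t/2$, so it meets both $E$ and $\Omega\setminus E$ in sets of
positive measure. It follows that $J$ contains a point of $\partial^ME$.
Otherwise a primitive of $\chi_E$ would have derivative $0$ or $1$ at every
point of $J$, with both values taken, contrary to Darboux's theorem. Hence
$P_\nu(E)\ge I(t/2)$, and $(\Omega,\nu,I)$ is compatible with $c=\frac12$.

For $f\in X(0,1)$ put $u=(H^m_If)\circ\tau$. By~\eqref{E:model},
$u^{(j)}=(H^{m-j}_If)\circ\tau$ for $j<m$, and $u^{(m)}=|f|\circ\tau$. The
operator $H_I$ is bounded on $L^1(0,1)$ by (C2), since
$\int_0^1H_If=\int_0^1\rho|f|$. Therefore $f\mapsto u$ maps the unit ball of
$X(0,1)$ to a bounded subset of $V^mX(\Omega,\nu)$, which is relatively compact
in $Y(\Omega,\nu)$ by (iii). Composition with $\tau$ is an isometry of $Y(0,1)$
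onto $Y(\Omega,\nu)$, so (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:K}]
Since $d(t,s)\le D\rho(s)$, formula~\eqref{E:kernels} gives
$\eta\le D^{m-1}\kappa$. By Theorem~\ref{T:main}, the embedding is therefore
compact whenever $\kappa(a)\to0$. Part (b) follows, because
$\kappa(a)\le\|1\|_Y\|1\|_{X'}\sup_{(0,a)}w$.

It remains to prove the equivalence in (a), for which we use a condensed form of
the argument in~\cite[Section~4]{Sl}. If $K^m_I$ is compact, then
$\kappa(a)\to0$, exactly as in (i)~$\Rightarrow$~(ii) above. Conversely, let
$\kappa(a)\to0$. It suffices to show that each set
$$
S_a=\{K^m_I(\chi_{(a,1)}f):\|f\|_X\le1\},\qquad a\in(0,1),
$$
is relatively compact in $Y$. As $w$ is bounded on $(a,1)$, this set consists of
uniformly bounded nonincreasing functions. We have $w\ge2^{1-m}w(s)$ on
$(s/2,s)$, so testing with functions supported there gives
$$
\kappa(s)\ge2^{1-m}w(s)\,\|\chi_{(0,s/2)}\|_{X'}\,\|\chi_{(0,s/2)}\|_Y.
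$$
Both norms are monotone in $s$ and $w(s)\not\to0$, so one of them tends to $0$.
If the first does, then $S_a$ is equicontinuous by H\"older's inequality, and
the Arzel\`a--Ascoli theorem applies. If the second does, then uniformly bounded
sequences that converge in measure converge in $Y$, and Helly's selection
theorem applies.
\end{proof}

\end{document}
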